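\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fG}{\mathsf{fG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\mD}{\mathcal{D}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{The optimal stable range for graph complexes in odd dimensions}
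\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable ranges of the graph complexes attached to the manifolds $\#^gS^m\times S^{m+1}$ minus a disc. For $g\geq 2$ the cohomology is concentrated in the critical degree in weights $W<3g$, and the Chevalley--Eilenberg cohomology in weights $W<g$. Both ranges are sharp. They replace the ranges $W\leq g-2$ and $W\leq g/3$ of Brun and Willwacher. For $g\geq 4$ the quadratic presentation of the cohomology is valid up to weight $3g-5$ and fails in the next weight, and the quadratic Lie algebra is never Koszul.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $m\geq 1$, and let $W_{g,1}$ be the complement of a disc in the $(2m+1)$-dimensional manifold $\#^g S^m\times S^{m+1}$. Our subject is the dg Lie algebra $\GC_{(g),1}$ of Brun and Willwacher \cite{BW}, which comes from the study of configuration spaces and diffeomorphisms of $W_{g,1}$. Its elements are series of connected graphs. The vertices carry decorations from $\bar H_\bullet(W_{g,1})$ and have valence at least three, decorations included. The differential either splits a vertex or joins two decorations to an edge by the intersection pairing. The bracket joins decorations on two different graphs. Section \ref{sec:graphs} contains the precise definition.

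A graph with $e$ edges, $v$ vertices and $D_i$ decorations of degree $i$ has \emph{weight} and \emph{imbalance}
\[
W=2(e-v)+D_m+D_{m+1},\qquad H=D_m-D_{m+1}.
\]
These gradings are compatible with the dg Lie structure, and we write $\gr^{(W,H)}$ and $\gr^W$ for the graded pieces. The \emph{critical degrees} for the cohomology and for the Chevalley--Eilenberg cohomology are
\[
k^L_{crit}(W,H)=-\tfrac W2(2m-1)+\tfrac H2,\qquad k^C_{crit}(W,H)=\tfrac W2(2m+1)-\tfrac H2 .
\]

By \cite[Theorem 1]{BW}, $\GC_{(g),1}$ has no cohomology below the critical degree, and none above it if $W\leq g-2$. Our first result gives the optimal range, together with a vanishing line for all weights.

\begin{thm}\label{thm:GC}
Let $g\geq 2$ and put $\epsilon(W):=\max\{0,\frac{W-3g}{2}+1\}$.
\begin{enumerate}[(i)]
\item For all $W\geq 1$, $H\in\Z$ and $k>k^L_{crit}(W,H)+\epsilon(W)$ we have
\[
\gr^{(W,H)}H^k\left(\GC_{(g),1}\right)=0.
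\]
In particular, the cohomology is concentrated in the critical degree whenever $W<3g$.
\item If $W\geq 3g$ and $W-g$ is even, then this group is nonzero for $H=(-1)^m3g$ and $k=k^L_{crit}(W,H)+\epsilon(W)$. In particular, concentration fails for $W=3g$.
\end{enumerate}
\end{thm}

The Chevalley--Eilenberg cohomology is known to be concentrated in its critical degree for $W\leq g/3$ \cite[Theorem 2]{BW}. Here we can decide the question in every weight.

\begin{thm}\label{thm:CE}
Put $b(t):=\max\{t+1,\frac32t\}$.
\begin{enumerate}[(i)]
\item For all $g\geq 0$, $W\geq 1$, $H\in\Z$ and $k=k^C_{crit}(W,H)-e$ we have
\[
\gr^{(W,H)}H^k_{CE}\left(\GC_{(g),1}\right)=0\qquad\text{unless $e=0$ or $1\leq e\leq b(W-g)$.}
\]
\item Let $W\geq g\geq 2$. This group is nonzero for some $H$, with $e=b(W-g)$ if $W-g$ is even, and with $e=W-g+1$ if $W-g$ is odd.
\end{enumerate}
Hence for $g\geq 2$ the weight $W$ part of $H_{CE}(\GC_{(g),1})$ is concentrated in the critical degrees if and only if $W<g$.
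\end{thm}

Next let $\ft_{(g),1}$ be the graded Lie algebra generated by $\gr^1H(\GC_{(g),1})$, with the kernel of the bracket $\wedge^2\gr^1H(\GC_{(g),1})\to\gr^2H(\GC_{(g),1})$ as relations. Let $A_{(g),1}$ be the quadratic dual commutative algebra. According to \cite[Theorem 3]{BW}, these algebras compute the two cohomologies and are Koszul in weights $W\leq g/3$. The true ranges for the two algebras turn out to differ.

\begin{thm}\label{thm:Koszul}
Let $g\geq 4$.
\begin{enumerate}[(i)]
\item The morphism $\ft_{(g),1}\to H(\GC_{(g),1})$ is injective in weights $W\leq 3g-5$ and surjective in weights $W\leq 3g-3$. It is not injective in weight $3g-4$ and not surjective in weight $3g-2$.
\item The morphism $A_{(g),1}\to H_{CE}(\GC_{(g),1})$ is an isomorphism in weight $W$ if and only if $W<g$.
\item The algebras $\ft_{(g),1}$ and $A_{(g),1}$ are Koszul up to weight $g-1$, but not up to weight $g$.
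\end{enumerate}
\end{thm}

The extended dg Lie algebra $\GC^{\mathrm{ex}}_{(g),1}$ of \cite{BW} has cohomology $\osp^{nil}_{g,1}\ltimes H(\GC_{(g),1})$, where $\osp^{nil}_{g,1}$ lies in weight zero and in the critical degree. So our ranges carry over.

\begin{cor}
For $g\geq 2$ the cohomology of $\GC^{\mathrm{ex}}_{(g),1}$ is concentrated in the critical degrees in weights $W<3g$. For $g\geq 4$ it agrees with $\osp^{nil}_{g,1}\ltimes\ft_{(g),1}$ in weights $W\leq 3g-5$.
\end{cor}

The paper \cite{BW} builds on the even dimensional case, treated by Felder, Naef and Willwacher \cite{FNW} and independently in part by Kupers and Randal-Williams \cite{KRW}; see \cite{NW} for a recent account. From \cite{BW,FNW} we take the filtration by the number of vertices. However, we do not pass to stable $\GL_g$-invariants. Instead we let a general linear group act on the vertices. This splits the associated graded complex into periplectic analogues of the Littlewood complexes, whose homology for the classical groups was computed by Sam, Snowden and Weyman \cite{SSW}. The underlying dual pair is of type P, cf.\ \cite{DKM}. We bound the homology of these complexes by an induction on the rows of a partition. It is in the spirit of Borel--Weil--Bott theory on flag supervarieties \cite{GS,SS}, but we use no results from that theory.

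One family of classes exceeds the bound of Theorem \ref{thm:CE} on the first page of the spectral sequence. We cancel it by a computation with Hamiltonian vector fields on the plane, using the relation to graph complexes found by Kontsevich \cite{K1}. Sharpness is shown by explicit cycles. The most important of them is a version with decorations of the graph cycle of the Lie algebra $\mathfrak{so}_3$, cf.\ \cite{K2}.

For $W>3g$ with $W-g$ odd we do not decide whether $\gr^WH(\GC_{(g),1})$ is concentrated in the critical degrees. We also make no claim about even dimensions.

\section{Notation and preliminaries}

\subsection{Notation}
We work over $\Q$. A partition $\lambda$ has size $|\lambda|$, number of rows $\ell(\lambda)$ and Schur functor $S_\lambda$. We put $\lambda_{\geq i}=(\lambda_i,\lambda_{i+1},\dots)$.

Let $U$ have the basis $u_1,\dots,u_v$, and let $E_{ij}\in\mathfrak{gl}(U)$ be the matrix unit sending $u_j$ to $u_i$. Let $\fn_-$ be spanned by the $E_{ij}$ with $i>j$. A polynomial representation decomposes as $Y=\bigoplus_\lambda S_\lambda U\otimes Y_\lambda$. We identify the multiplicity space $Y_\lambda$ with the part of $Y/\fn_-Y$ of torus weight $\lambda$.

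\subsection{Representations of general linear groups}
Besides the formulas of Cauchy and Pieri \cite{FH} we use three standard facts.

\begin{enumerate}[(R1)]
\item Let $T=\sum_{i<j}T_{ij}\otimes u_i\wedge u_j\colon Y\to Y\otimes\wedge^2U$ be equivariant. By Pieri's rule its component from $\lambda$ to $\mu$ vanishes unless $\lambda/\mu$ is a vertical strip of two boxes. In that case the component is $\jmath_{\lambda\mu}\otimes T_{\lambda\mu}$, for a fixed embedding $\jmath_{\lambda\mu}\colon S_\lambda U\to S_\mu U\otimes\wedge^2U$ and a map $T_{\lambda\mu}\colon Y_\lambda\to Y_\mu$. If $\lambda=\mu+(1,1)$, then the highest weight vector of $S_\lambda U$ goes to the highest weight vector of $S_\mu U$ tensored with $u_1\wedge u_2$. Hence $T_{\lambda\mu}$ is then induced by $T_{12}$.
\item The Cartan product $S_\mu U\otimes S_\kappa U\to S_{\mu+\kappa}U$ of two nonzero vectors is nonzero. Indeed, by the Borel--Weil theorem it is a product of sections of line bundles on the flag variety.
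\item (Kostant \cite{Ko}.) Let $\fn=\langle E_{12},\dots,E_{1v}\rangle$. For $0\leq i<v$ the $\GL_1\times\GL_{v-1}$-module $H^i(\fn,S_\kappa U)$ is irreducible of highest weight
\[
(\kappa_{i+1}-i;\ \kappa_1+1,\dots,\kappa_i+1,\kappa_{i+2},\dots).
\]
Note that for $i>0$ this sequence is not a partition.
\end{enumerate}

\subsection{The lower bound and Koszul duality}
A quadratic Lie algebra is \emph{Koszul up to weight $W_0$} if its Chevalley--Eilenberg cohomology of each weight $W\leq W_0$ is represented by cochains with $W$ arguments. We use the same term for its quadratic dual. We need two results from earlier work.

\begin{thm}[{\cite[Theorem 1(i)]{BW}}]\label{thm:lower}
For all $g\geq 0$, $W\geq 1$, $H\in\Z$ and $k<k^L_{crit}(W,H)$ we have $\gr^{(W,H)}H^k(\GC_{(g),1})=0$.
\end{thm}

\begin{prop}[{\cite[Proposition 6]{BW}, after \cite[Proposition 47]{FNW}}]\label{prop:koszul}
Let $W_0\geq 2$. Suppose that $H(\GC_{(g),1})$ and $H_{CE}(\GC_{(g),1})$ are concentrated in their critical degrees in weights $\leq W_0$. Then the inclusions of generators extend to morphisms $\ft_{(g),1}\to H(\GC_{(g),1})$ and $A_{(g),1}\to H_{CE}(\GC_{(g),1})$ that are isomorphisms in weights $\leq W_0$, and both algebras are Koszul up to weight $W_0$.
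\end{prop}

\section{Graph complexes}\label{sec:graphs}

\subsection{Graphs as polynomials}
We rewrite the definition of \cite[Section 3]{BW}. One of the degrees $m$, $m+1$ is even and the other is odd. Choose dual bases $x_1,\dots,x_g$ of the even part and $\xi_1,\dots,\xi_g$ of the odd part of $\bar H^\bullet(W_{g,1})$. For $U=\Q^v$ let
\[
K_g(U)=S(U\otimes\Q^g)\otimes\wedge(U\otimes\Q^g)\otimes S(\wedge^2U).
\]
This is the free supercommutative algebra on even variables $x_{ia}$, odd variables $\xi_{ia}$ and even variables $y_{ij}=-y_{ji}$, where $1\leq i,j\leq v$ and $1\leq a\leq g$. We give $y_{ij}$ homological degree $1$ and the other variables homological degree $0$. The differential is the odd derivation with
\[
dx_{ia}=d\xi_{ia}=0,\qquad dy_{ij}=\sum_{a=1}^g(x_{ia}\xi_{ja}-x_{ja}\xi_{ia}).
\]
The complex $K_g(U)$ is a functor of $U$. A monomial represents a graph on $v$ vertices: $y_{ij}$ is an edge from $i$ to $j$, while $x_{ia}$ and $\xi_{ia}$ are decorations at $i$. The torus weight of the monomial is the list of valences.

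For a polynomial representation $Y$ of $\GL_v$, let $Y_{\geq3}$ be the sum of the torus weight spaces with all entries $\geq 3$, and put $[Y]=(Y_{\geq3}\otimes\sgn)_{S_v}$. The complex of possibly disconnected graphs is
\[
\fG=\bigoplus_{v\geq1}[K_g(\Q^v)],
\]
with differential $d_{cut}+d_c$. Here $d_{cut}=\pm d$, with a sign depending only on $v$ and $m$, and
\begin{equation}\label{equ:dc}
d_c=\sum_{i<j}(-1)^j\,\pi_{ij}\circ\frac{\partial}{\partial y_{ij}}.
\end{equation}
The map $\pi_{ij}$ is induced by the linear map $\Q^v\to\Q^{v-1}$ that identifies $u_j$ with $u_i$ and renumbers the basis.

Let $\G$ be the quotient of $\fG$ by the subcomplex $\fG^{\geq2}$ of disconnected graphs. Up to a degree shift, $\GC_{(g),1}$ is the dual of $\G$, and its Chevalley--Eilenberg complex is $\Q\oplus\fG$.

The differential removes one edge, and we write $H_e$ for the homology in the grading by edges. A graph in $\fG$ has cohomological degree
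\[
k=2me-(2m+1)v+mD_m+(m+1)D_{m+1}=k^C_{crit}(W,H)-e,
\]
and the dual of a connected graph has degree $1-k$ in $\GC_{(g),1}$. Therefore
\begin{equation}\label{equ:dictionary}
\begin{aligned}
H_e(\gr^{(W,H)}\fG)&=\gr^{(W,H)}H_{CE}^{k^C_{crit}-e}\left(\GC_{(g),1}\right),\\
H_e(\gr^{(W,H)}\G)^*&=\gr^{(W,H)}H^{k^L_{crit}+e+1-W}\left(\GC_{(g),1}\right).
\end{aligned}
\end{equation}
So the critical degree is $e=0$ for $\fG$ and $e=W-1$ for $\G$.

\subsection{Decomposition by partitions}
We define the \emph{Littlewood complexes} $L^\lambda_g$ by
\[
K_g(U)=\bigoplus_\lambda S_\lambda U\otimes L^\lambda_g .
\]
They do not depend on $U$ once $\dim U\geq\ell(\lambda)$. Fix the weight $W$. The weight of a graph is the sum of its valences minus $2v$. We therefore put $M_\lambda=[S_\lambda\Q^v]$ if $|\lambda|=W+2v$ for an integer $v\geq1$, and $M_\lambda=0$ otherwise. Then
\begin{equation}\label{equ:decomp}
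\gr^W\fG=\bigoplus_\lambda M_\lambda\otimes L^\lambda_g,
\end{equation}
and $d_{cut}$ acts on the second factors.

The spaces $M_\lambda$ have another description. Let $E=P\oplus Z$, where $P$ has the basis $p,q$ and $Z$ has large dimension. We order the basis of $E$ so that $p,q$ come first. Give $S^nE$ the weight $n-2$, and let $N$ be the weight $W$ part of $\wedge(S^{\geq3}E)$. Since $[S(\Q^v\otimes E)]=\wedge^v(S^{\geq3}E)$, Cauchy's formula gives
\[
N=\bigoplus_\lambda M_\lambda\otimes S_\lambda E .
\]
Let $\partial\colon N\to N$ be the Chevalley--Eilenberg boundary for the Poisson bracket $\{f,f'\}=\partial_pf\,\partial_qf'-\partial_qf\,\partial_pf'$.

\begin{lemma}\label{lem:blocks}
The components of $d_c$ and of $\partial$ from $\lambda$ to $\mu$ vanish unless $\lambda/\mu$ is a vertical strip of two boxes. In that case they have the form $\partial_{\lambda\mu}\otimes\iota_{\lambda\mu}$ and $\partial_{\lambda\mu}\otimes\iota'_{\lambda\mu}$, with the same map $\partial_{\lambda\mu}\colon M_\lambda\to M_\mu$. If $\lambda=\mu+(1,1)$, then $\iota_{\lambda\mu}\colon L^\lambda_g\to L^\mu_g$ is induced by $\partial/\partial y_{12}$.
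\end{lemma}
\begin{proof}
Both operators have the form $\sum_{i<j}(-1)^j\pi_{ij}T_{ij}$ for a $\GL_v$-equivariant map $T$ as in (R1). For $d_c$ we have $T_{ij}=\partial/\partial y_{ij}$ on $K_g(\Q^v)$. For $\partial$ we have $T_{ij}=\partial_{p_i}\partial_{q_j}-\partial_{q_i}\partial_{p_j}$ on $S(\Q^v\otimes E)$. Now apply (R1). In both cases $\partial_{\lambda\mu}$ is induced by $\sum_{i<j}(-1)^j\pi_{ij}(\jmath_{\lambda\mu})_{ij}$.
\end{proof}

The degree of an element of $N$ in the variables $p,q$ is called its \emph{$P$-degree}. Put $\Omega=p^3\wedge p^2q\wedge pq^2\wedge q^3$.

\begin{lemma}\label{lem:shapes}
The $P$-degree on $N$ is at most $2W+4$. The part of $P$-degree $2W+4$ is
\[
N^{top}=\bigoplus_{4+l+2j=W}\Omega\wedge\left(\wedge^l(S^2P\otimes Z)\otimes\wedge^j(S^4P)\right).
\]
If $M_\lambda\neq0$, then
\begin{equation}\label{equ:shapes}
|\lambda|\leq3W,\qquad\ell(\lambda)\leq W,\qquad\lambda_1+\lambda_2\leq2W+4 .
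\end{equation}
\end{lemma}
\begin{proof}
Compare the $P$-degree of a monomial in $S^{\geq3}E$ with twice its weight. The difference is $1$ for the four monomials in $S^3P$. It is $0$ on $S^2P\otimes Z$ and on $S^4P$, and negative otherwise. The factors of a nonzero wedge product of monomials are distinct, so the first two claims follow. They imply the last inequality in \eqref{equ:shapes}. The other two hold because $\ell(\lambda)\leq v\leq W$ and $|\lambda|=W+2v$.
\end{proof}

\section{Homology of the Littlewood complexes}

\subsection{Removing rows}
The following proposition reduces $L^\lambda_g$ to complexes with fewer rows. We use the convention $L^\nu_{-1}=0$.

\begin{prop}\label{prop:rows}
Let $\lambda$ be a nonempty partition, and put $r=\lambda_1$, $\nu=\lambda_{\geq2}$ and $\rho=\lambda_{\geq3}$. Let $Q_e=H_{e+g-r}(L^\rho_g)$ if $\lambda_2=r$, and $Q_e=0$ otherwise. There is a map
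\[
\beta_\lambda\colon Q_e\to H_e(L^\lambda_g)
\]
with the following properties.
\begin{enumerate}[(i)]
\item It is surjective if $H_i(L^\nu_{g-1})=0$ for all $i\geq e$.
\item It is injective if $H_i(L^\nu_{g-1})=0$ for all $i>e$.
\item Let $\lambda_2=r\geq g$ and $e=r-g$. Represent classes in $Q_e=H_0(L^\rho_g)$ by polynomials $\phi$ in the $x_{ia},\xi_{ia}$ with $i\geq3$. Then, up to a nonzero constant,
\[
\beta_\lambda(\phi)=y_{12}^{\,r-g}\prod_{a=1}^g\xi_{1a}\xi_{2a}\cdot\phi .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $v\geq\max\{2,\ell(\lambda)\}$ and $U'=\langle u_2,\dots,u_v\rangle$. The indices $j,k$ run from $2$ to $v$. We abbreviate $X_a=x_{1a}$, $\Xi_a=\xi_{1a}$, $f_j=y_{1j}$ and $R=\Q[X_1,\dots,X_g]$.

\smallskip
\emph{Step 1: A complex of free $R$-modules.}
Let $C=K_g(U)\otimes\wedge(c_2,\dots,c_v)$ be the Chevalley--Eilenberg complex of $\fn$ with coefficients in $K_g(U)$. The $c_j$ are odd of homological degree $-1$, and the differential is $\mD=d+\sum_jc_jE_{1j}$. It kills $X_a$, $\Xi_a$ and $c_j$, and
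\begin{align*}
\mD x_{ja}&=c_jX_a, & \mD f_j&=\eta_j:=\sum_a(X_a\xi_{ja}-x_{ja}\Xi_a),\\
\mD\xi_{ja}&=c_j\Xi_a, & \mD y_{jk}&=\sum_a(x_{ja}\xi_{ka}-x_{ka}\xi_{ja})+c_jf_k-c_kf_j .
\end{align*}
The group $\GL_1\times\GL(U')$ acts on $C$. We call the $\GL_1$-weight the \emph{level}. Thus $X_a,\Xi_a,f_j$ have level $1$, the $c_j$ have level $-1$, and the other variables have level $0$.

The multiplicity space $C_\nu$ of $S_\nu U'$ is a bounded complex of graded free $R$-modules. Setting $c_j=0$ and dividing by $\fn_-$ maps its level $r$ part to $L^\lambda_g$. This map is a quasi-isomorphism by (R3), because $(r;\nu)=\lambda$ is a partition.

\smallskip
\emph{Step 2: Localization.}
Suppose that $g\geq1$ and invert $X_g$. Put
\[
t_j=x_{jg}/X_g,\qquad\bar x_{ja}=x_{ja}-t_jX_a,\qquad\bar\xi_{ja}=\xi_{ja}-t_j\Xi_a,\qquad\bar y_{jk}=y_{jk}-t_jf_k+t_kf_j .
\]
Then $\bar x_{jg}=0$ and $\eta_j=\sum_a(X_a\bar\xi_{ja}-\bar x_{ja}\Xi_a)$. So $C[X_g^{-1}]$ is freely generated over $B=R[X_g^{-1}]\otimes\wedge(\Xi_1,\dots,\Xi_g)$ by $t_j,c_j,f_j,\eta_j,\bar y_{jk}$ and the $\bar x_{ja},\bar\xi_{ja}$ with $a<g$. Substitution gives
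\[
\sum_a(x_{ja}\xi_{ka}-x_{ka}\xi_{ja})=\sum_{a<g}(\bar x_{ja}\bar\xi_{ka}-\bar x_{ka}\bar\xi_{ja})+t_j\eta_k-t_k\eta_j .
\]
Therefore
\[
\mD t_j=c_j,\qquad\mD f_j=\eta_j,\qquad\mD\bar x_{ja}=\mD\bar\xi_{ja}=0,\qquad\mD\bar y_{jk}=\sum_{a<g}(\bar x_{ja}\bar\xi_{ka}-\bar x_{ka}\bar\xi_{ja}).
\]
Thus $C[X_g^{-1}]$ is the tensor product of $B\otimes K_{g-1}(U')$ with two polynomial de Rham complexes, compatibly with $\GL(U')$. We conclude that
\begin{equation}\label{equ:loc}
H_i\left(C_\nu[X_g^{-1}]\right)\cong B\otimes H_i(L^\nu_{g-1}).
\end{equation}
The same holds for each $X_a$.

\smallskip
\emph{Step 3: Local cohomology.}
Let $\vartheta_1,\dots,\vartheta_g$ be odd variables of homological degree $-1$. Consider the augmented \v Cech complex
\[
\check C=\bigoplus_{J\subset\{1,\dots,g\}}\vartheta_J\,C_\nu[X_a^{-1}:a\in J]
\]
with differential $\mD+\sum_a\vartheta_a$. It projects onto the summand $C_\nu$ with $J=\emptyset$. The homology of the kernel in degree $e-1$ is built from subquotients of localizations of the groups \eqref{equ:loc} with $i\geq e$. Hence $H_e(\check C)\to H_e(C_\nu)$ is surjective under the hypothesis of (i), and injective under that of (ii). We define $\beta_\lambda$ as the level $r$ part of this map. It remains to identify its source with $Q_e$.

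Let $I$ be the top local cohomology of $R$ at the origin. It has a basis of Laurent monomials in which all exponents are negative. As $C_\nu$ is free and bounded, the projection $\check C\to\vartheta_1\cdots\vartheta_g\,I\otimes_RC_\nu$ is a quasi-isomorphism. The space $I\otimes\wedge(\Xi_1,\dots,\Xi_g)$ lies in levels $\leq0$, and its level $0$ part is spanned by
\[
\tau=\Xi_1\cdots\Xi_g/(X_1\cdots X_g).
\]
By Pieri's rule, elements of $C_\nu$ have degree at most $\nu_1=\lambda_2$ in the $f_j$. So the level $r$ part of $I\otimes_RC_\nu$ vanishes if $\lambda_2<r$. If $\lambda_2=r$, then it contains no $c_j$ and equals
\begin{equation}\label{equ:top}
\tau\cdot\left(S^rU'\otimes K_g(U')\right)_\nu .
\end{equation}
Here $S^rU'$ is spanned by the monomials in the $f_j$. Since $X_a\tau=\Xi_a\tau=0$, the differential is that of $K_g(U')$, up to sign.

The only way to remove a horizontal strip of $r$ boxes from $\nu=(r,\rho)$ leaves $\rho$. So \eqref{equ:top} is isomorphic to $L^\rho_g$, shifted by $r$. Explicitly, the isomorphism is $\phi\mapsto\tau f_2^r\phi$, where $\phi$ involves only vertices $\geq3$. Indeed this map is onto, because $f_2^r$ generates $S^rU'$ under the lowering operators. Taking the shift by $\vartheta_1\cdots\vartheta_g$ into account, we obtain $Q_e$.

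\smallskip
\emph{Step 4: The formula.}
The constructions of Step 3 are natural for the $R$-linear chain map $C\to K_g(U)$. So we may compute $\beta_\lambda$ in the \v Cech complex of $K_g(U)$. Put $A_a=\xi_{2a}\,\partial/\partial y_{12}$. On multiples of $\Xi_1\cdots\Xi_g$ that contain no edge other than $y_{12}$, the total differential is $\sum_aX_a(X_a^{-1}\vartheta_a+A_a)$. The operators in parentheses anticommute and square to zero. Hence
\[
\prod_{a=1}^g\left(X_a^{-1}\vartheta_a+A_a\right)\left(\Xi_1\cdots\Xi_g\,y_{12}^r\,\phi\right)
\]
is a cycle. Its component with $J=\{1,\dots,g\}$ is $\vartheta_1\cdots\vartheta_g\,\tau f_2^r\phi$. Its component with $J=\emptyset$ is $\pm\frac{r!}{(r-g)!}$ times the expression in (iii).
\end{proof}

\subsection{A combinatorial degree bound}
A \emph{$g$-decomposition} of $\lambda$ divides the rows into consecutive blocks. Each block is either a single row or a pair of rows of equal length, and there are at most $g$ single rows. For a pair $B$, let $l_B$ be the length of its rows, and let $g_B\geq0$ be $g$ minus the number of single rows above $B$. The \emph{value} of the decomposition is
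\[
\sum_{\text{pairs }B}(l_B-g_B).
\]

\begin{cor}\label{cor:value}
If $H_e(L^\lambda_g)\neq0$, then $\lambda$ has a $g$-decomposition of value at least $e$.
\end{cor}
\begin{proof}
We use induction on the number of rows, starting from $L^\emptyset_g=\Q$. If $H_i(L^{\lambda_{\geq2}}_{g-1})\neq0$ for some $i\geq e$, we make the first row single. Otherwise $Q_e\neq0$ by Proposition \ref{prop:rows}(i), and we make the first two rows a pair.
\end{proof}

\section{Upper bound and proof of part (i) of Theorem \ref{thm:CE}}

\subsection{Estimating the value}

\begin{lemma}\label{lem:estimate}
Let $\lambda$ satisfy \eqref{equ:shapes}, and consider a $g$-decomposition of value $\sigma\geq1$. Then either $\sigma\leq b(W-g)$, or the first block is a pair with $\lambda_1=\lambda_2=W+2$ and $\sigma\leq W-g+2$.
\end{lemma}
\begin{proof}
Discard all blocks below the last pair with $l_B>g_B$. This does not decrease $\sigma$. Suppose that $n\geq1$ pairs and $u$ single rows remain. The last block is now a pair, say with rows of length $c$, and $c>g-u\geq0$. There are three cases.

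\emph{All pairs have $l_B\leq2$.} Then $g-u\leq1$. Since $\ell(\lambda)\leq W$, we get $\sigma\leq2n\leq W-u\leq W-g+1$.

\emph{The first pair has $l_B\geq3$, and $n\geq2$.} Let $u'$ be the number of single rows above the first pair. These rows have length at least $3$. Counting the boxes in the single rows, and keeping $g_B$ only for the first and last pair, we find
\[
|\lambda|-2\sigma\geq3u'+(u-u')+2(g-u')+2(g-u)=4g-u\geq3g .
\]
Hence $\sigma\leq\frac32(W-g)$.

\emph{There is one pair, and $c\geq3$.} Then $\sigma=c+u-g$. If $u\geq1$, then
\[
3W\geq|\lambda|\geq c(u+2)=3(c+u-1)+(c-3)(u-1)\geq3(c+u-1),
\]
so $\sigma\leq W-g+1$. If $u=0$, then $c=\lambda_1=\lambda_2\leq W+2$. So $\sigma\leq W-g+1$ unless $c=W+2$.
\end{proof}

\subsection{The exceptional partitions}
We call $\lambda$ \emph{exceptional} if $M_\lambda\neq0$ and $\lambda=(r,r,\rho)$ with $r=W+2$. Then $|\rho|\leq W-4$ by Lemma \ref{lem:shapes}, so $\mu=(r-1,r-1,\rho)$ is a partition.

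\begin{prop}\label{prop:poisson}
If $\lambda$ is exceptional, then $\partial_{\lambda\mu}\colon M_\lambda\to M_\mu$ is injective.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{lem:blocks} there is a highest weight vector $0\neq c\in N$ of weight $\lambda$ such that $\partial c$ has zero $\mu$-isotypic component. By Lemma \ref{lem:shapes},
\[
c=\Omega\wedge w,\qquad w\in\left(\wedge^l(S^2P\otimes Z)\otimes\wedge^j(S^4P)\right)^{\SL(P)},
\]
where $l=|\rho|$ and $W=4+l+2j$. Put
\[
(n,Y)=\begin{cases}\left(4,\ \wedge^{l+2}(S^3E)\right)&\text{if }j=0,\\
\left(5,\ \wedge^{l+3}(S^3E)\otimes\wedge^{j-1}(S^4E)\right)&\text{if }j\geq1.\end{cases}
\]
Let $\psi\in Y\otimes S^nE$ be the part of $\partial c$ that arises from bracketing a cubic factor with a factor of degree $n-1$. It also has zero $\mu$-isotypic component.

\smallskip
\emph{Step 1: $\psi$ has no component in $S_\kappa E\otimes S^nE$ for $S_\kappa E\subset Y$ with $\kappa_1=r-1$.}
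Let $(\varepsilon_s)$ be the basis of $E$. The bracket is the coefficient of $p\wedge q$ in the equivariant map
\[
S^3E\otimes S^{n-1}E\to S^nE\otimes\wedge^2E,\qquad f\otimes f'\mapsto\sum_{s,t}\partial_sf\,\partial_tf'\otimes\varepsilon_s\wedge\varepsilon_t .
\]
The source contains only partitions with at most two rows, so the image lies in the summand $S_{(n+1,1)}E$. Thus $\psi$ is the coefficient of $p\wedge q$ in a highest weight vector $\tilde c\in Y\otimes S_{(n+1,1)}E$ of weight $\lambda$.

Suppose that $\tilde c$ has nonzero image under some equivariant projection $Y\to S_\kappa E$ with $\kappa_1=r-1$. Since $S_{(n+1,1)}E\subset S^{n+1}E\otimes E$, the multiplicity of $S_\lambda E$ in $S_\kappa E\otimes S_{(n+1,1)}E$ is at most the number of boxes whose removal from $\lambda$ leaves a horizontal strip over $\kappa$. The skew shape $\lambda/\kappa$ contains both boxes of column $r$, so only the last box of the second row can be removed. Hence the multiplicity is one, and $\mu/\kappa$ is a horizontal strip.

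Now consider the composite of the Pieri map and the Cartan product,
\[
S_\kappa E\otimes S_{(n+1,1)}E\subset S_\kappa E\otimes S^nE\otimes\wedge^2E\to S_\mu E\otimes\wedge^2E\to S_\lambda E .
\]
Choose $s\in S_\kappa E$ and $z\in E$ such that $s\otimes z^n$ has nonzero image in $S_\mu E$, and choose $z'$ independent of $z$. Then $z^n\otimes z\wedge z'$ lies in $S_{(n+1,1)}E$, and $s\otimes z^n\otimes z\wedge z'$ has nonzero image by (R2). So the composite is injective on the unique copy of $S_\lambda E$. It follows that $\tilde c$ maps to a nonzero highest weight vector of weight $\lambda$ in $S_\mu E\otimes\wedge^2E$. Such a vector has a nonzero coefficient of $p\wedge q$. This coefficient is the image of $\psi$ under an equivariant map to $S_\mu E$, which is a contradiction.

\smallskip
\emph{Step 2: $\rho=(1^l)$.}
We may assume $l\geq2$. By Lemma \ref{lem:shapes} in weight $W-n+2$, the $P$-degree on $Y$ is at most $2r+4-2n$. The part $Y^{top}$ of this $P$-degree is the sum of the subspaces $S_{(\kappa_1,\kappa_2)}P\otimes S_{\kappa_{\geq3}}Z\subset S_\kappa E$, over the summands of $Y$ with $\kappa_1+\kappa_2=2r+4-2n$. As $\psi$ has $P$-degree $2r-2$, its component in $Y^{top}\otimes S^nE$ is an element
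\[
\psi^{top}\in Y^{top}\otimes S^{2n-6}P\otimes S^{6-n}Z .
\]
It is $\SL(P)$-invariant, so it involves only $\kappa$ with $\kappa_1-\kappa_2=2n-6$. These have $\kappa_1=r-1$, and Step 1 gives $\psi^{top}=0$.

The element $\psi^{top}$ consists of those terms of $\psi$ in which $\Omega$ is untouched. Identify $S^2P$ with $\fsl_2$. Regard $w$ as a tensor that is alternating in $l$ slots $\fsl_2\otimes Z$ and in $j$ slots $S^4P$. Let $w'$ be its symmetrization in the first two factors $Z$. Then $w'$ is antisymmetric in the first two factors $\fsl_2$. We claim that $w'=0$.

If $j=0$, then $\psi^{top}=0$ says that the bracket $\wedge^2\fsl_2\to\fsl_2$ kills $w'$. This bracket is an isomorphism, so $w'=0$.

If $j\geq1$, then $\psi^{top}=0$ says that $w$, and hence $w'$, is killed by letting the first factor $\fsl_2$ act on the first factor $S^4P$. So it suffices to show that
\[
\wedge^2\fsl_2\otimes S^4P\to\fsl_2\otimes S^4P,\qquad J\wedge J'\otimes s\mapsto J'\otimes Js-J\otimes J's
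\]
is injective. Identify $\wedge^2\fsl_2$ with $\fsl_2$ by the bracket, and choose bases $J_i$, $J^i$ that are dual for the Killing form. By the formula for a double bracket in $\fsl_2$, our map is a nonzero multiple of $\sum_i\mathrm{ad}(J_i)\otimes J^i$. Comparing Casimir operators, its eigenvalues on the three summands $S^6P$, $S^4P$, $S^2P$ are proportional to $2$, $-1$, $-3$. This proves the claim.

Hence $w$ is antisymmetric in the first two factors $Z$, and therefore in all of them. So $\rho=(1^l)$.

\smallskip
\emph{Step 3: The contradiction.}
The operator $\partial$ commutes with $\SL(P)\times\GL(Z)$. So $\partial c$ is a highest weight vector of weight $\mu$ for $\GL(P)\times\GL(Z)$. The quotient of $S_\kappa E$ by the action of $\Hom(P,Z)$ is irreducible of highest weight $\kappa$ for this group. Since $\partial c$ has no $\mu$-isotypic component, $c$ lies in the kernel of
\[
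\partial\colon(N^{top})^{\SL(P)}\to N/\Hom(P,Z)N .
\]
This is a natural transformation of polynomial functors of $Z$, and its kernel contains $\wedge^lZ$ by Step 2. Polynomial functors extend to super vector spaces, and $\wedge^l$ does not vanish on an odd line. We may therefore replace $Z$ by an odd line $\Q\theta$. We obtain a nonzero $\SL(P)$-invariant element
\[
c\in\Omega\wedge\left(\wedge^j(S^4P)\otimes S^l(S^2P)\right)\qquad\text{with}\qquad\partial c\in\theta\partial_pN+\theta\partial_qN,
\]
where $S^l(S^2P)$ is spanned by products of the commuting factors $p^2\theta$, $pq\theta$, $q^2\theta$.

Define $\ev\colon N\to\wedge(S^{\geq3}P)$ by $\ev(\omega\wedge(pq\theta)^l)=\omega$ for $\omega\in\wedge(S^{\geq3}P)$, and by zero on all other wedge products of monomials. Write $\ev(c)=\Omega\wedge\sigma$ with $\sigma\in\wedge^j(S^4P)$. We may view $c$ as a homogeneous $\SL(P)$-equivariant polynomial on $(S^2P)^*$. Then $\ev(c)$ is its value at a nondegenerate quadratic form. The orbit of such a form under $\SL(P)$ and scaling is dense, so $\sigma\neq0$.

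The operator $\theta\partial_p$ can create the factor $pq\theta$ only out of $p^2q$. So no term of $\ev(\theta\partial_pN)$ contains the factor $p^2q$. Similarly, no term of $\ev(\theta\partial_qN)$ contains $pq^2$. On the other hand, a bracket involving $\theta$ is either zero or has degree at least $4$ and contains $\theta$. Hence $\ev(\partial c)=\pm\partial(\Omega\wedge\sigma)$. Extracting the terms that contain both $p^2q$ and $pq^2$, we find
\[
\partial(p^3\wedge q^3\wedge\sigma)=0 .
\]
For $j=0$ this is false, since $\{p^3,q^3\}=9p^2q^2$. For $j\geq1$, write the image of $\sigma$ in $S^4P\otimes\wedge^{j-1}(S^4P)$ as $\sum_is_i\otimes\sigma_i$ with linearly independent $\sigma_i$. The terms with a quintic factor give $\{p^3,s_i\}=\{q^3,s_i\}=0$. Thus $\partial_qs_i=\partial_ps_i=0$ for all $i$. So $\sigma=0$, which is a contradiction.
\end{proof}

\subsection{Proof of part (i) of Theorem \ref{thm:CE}}
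By \eqref{equ:dictionary} we must show that $H_e(\gr^W\fG)=0$ if $e\geq1$ and $e>b(W-g)$. Filter $\gr^W\fG$ by the number of vertices. By \eqref{equ:decomp} the first page of the spectral sequence is
\[
\bigoplus_\lambda M_\lambda\otimes H(L^\lambda_g),
\]
with differential induced by $d_c$. It suffices to show that this differential is injective in degree $e$.

By Corollary \ref{cor:value} and Lemma \ref{lem:estimate}, the first page vanishes in degree $e$ unless $e=W-g+2$. In that degree only exceptional partitions contribute. Let $\lambda=(r,r,\rho)$ be exceptional and $\mu=(r-1,r-1,\rho)$, so that $e=r-g$. No other exceptional partition of size $|\lambda|$ contains $\mu$. By Lemma \ref{lem:blocks} and Proposition \ref{prop:poisson}, it therefore remains to show that
\[
\partial/\partial y_{12}\colon H_e(L^\lambda_g)\to H_{e-1}(L^\mu_g)
\]
is injective.

We claim that $L^{\lambda_{\geq2}}_{g-1}$ and $L^{\mu_{\geq2}}_{g-1}$ have no homology in degrees $\geq e$. Otherwise Corollary \ref{cor:value} would give a $g$-decomposition of $\lambda$ or $\mu$ of value at least $e$ whose first row is single. Both partitions satisfy \eqref{equ:shapes}, so this contradicts Lemma \ref{lem:estimate}.

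By Proposition \ref{prop:rows}, the map $\beta_\lambda\colon H_0(L^\rho_g)\to H_e(L^\lambda_g)$ is now surjective, and $\beta_\mu\colon H_0(L^\rho_g)\to H_{e-1}(L^\mu_g)$ is injective. By part (iii) of that proposition, $\frac{\partial}{\partial y_{12}}\circ\beta_\lambda$ is a nonzero multiple of $\beta_\mu$. Hence $\partial/\partial y_{12}$ is injective. \qed

\section{Explicit cycles and proof of part (ii) of Theorem \ref{thm:CE}}

Let $s\in\{0,1,2\}$ with $s\leq g$, and let $n\geq1$. Put $h=g-s$, $W=h+2n$ and $U=\Q^W$. In $K_g(U)$ consider the polynomials
\begin{align*}
F&=\sum_{\sigma\in S_W}\sgn(\sigma)\,x_{\sigma(1)1}\cdots x_{\sigma(h)h}\;y_{\sigma(h+1)\sigma(h+2)}\cdots y_{\sigma(W-1)\sigma(W)},\\
G_a&=\sum_{\sigma\in S_W}\sgn(\sigma)\,x_{\sigma(1)1}\cdots x_{\sigma(h)h}\;\xi_{\sigma(h+1)a}\cdots\xi_{\sigma(W)a},
\end{align*}
and put
\[
\zeta_{s,n}=F^{3-s}\prod_{a=h+1}^gG_a .
\]

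\begin{lemma}\label{lem:cycles}
The polynomial $\zeta_{s,n}$ defines a nonzero class in $H_{(3-s)n}(\gr^W\fG)$.
\end{lemma}
\begin{proof}
Each of $F$ and $G_a$ transforms under $\GL(U)$ by the determinant. So $\zeta=\zeta_{s,n}$ transforms by $\det^3$. In particular, all its graphs are trivalent and $S_W$ acts on it by the sign. Hence $\zeta$ is nonzero in $\gr^W\fG$ provided that it is nonzero as a polynomial.

The matrices $(x_{ia})_{a\leq h}$ of rank $h$ form a dense $\GL(U)$-orbit, and $d$ is linear over the $x_{ia}$. So to check that $\zeta\neq0$ and $d\zeta=0$ we may substitute $x_{ia}=\delta_{ia}$ for $a\leq h$. Up to nonzero constants, $F$ then becomes the Pfaffian of $(y_{ij})_{i,j>h}$, and $G_a$ becomes $\prod_{i>h}\xi_{ia}$. Thus $\zeta\neq0$. For $i,j>h$ the differential $dy_{ij}$ becomes $\sum_{a>h}(x_{ia}\xi_{ja}-x_{ja}\xi_{ia})$, which is annihilated by $\prod_{a>h}G_a$. Thus $d\zeta=0$.

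Next, $\partial\zeta/\partial y_{ij}$ transforms by $\det^2$ under the endomorphisms of the plane $\langle u_i,u_j\rangle$. The map $\pi_{ij}$ factors through a singular endomorphism of this plane, and therefore kills $\partial\zeta/\partial y_{ij}$. So $d_c\zeta=0$ by \eqref{equ:dc}.

Finally, every graph in the image of $d_c$ has a vertex of valence at least $4$. Every graph in the image of $d_{cut}$ carries both $x_a$ and $\xi_a$ for some $a$. The graphs in $\zeta$ have neither property, so $\zeta$ is not a boundary.
\end{proof}

Part (ii) of Theorem \ref{thm:CE} now follows from three choices of the parameters:
\begin{itemize}
\item $s=2$ and $n=1$ give $W=g$ and $e=1=b(0)$;
\item $s=1$ gives $W-g=2n-1$ and $e=2n=W-g+1$;
\item $s=0$ gives $W-g=2n$ and $e=3n=b(2n)$.
\end{itemize}
The last sentence of the theorem follows since $b(t)\leq0$ for $t\leq-1$. \qed

\section{Connected graphs and proofs of Theorems \ref{thm:GC} and \ref{thm:Koszul}}

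\subsection{Proof of Theorem \ref{thm:GC}}
Since $g\geq2$, we have $b(W-g)\leq W-1+\epsilon(W)$. So Theorem \ref{thm:CE}(i) gives
\begin{equation}\label{equ:fGbound}
H_e(\gr^W\fG)=0\qquad\text{for }e>W-1+\epsilon(W).
\end{equation}
By \eqref{equ:dictionary}, part (i) asserts the same vanishing for $\G$. We prove it by induction on $W$.

Filter $\fG^{\geq2}$ by the number $n\geq2$ of connected components. The homology of the associated graded complex is spanned by products of $n$ classes in $H(\G)$, of weights $W_1,\dots,W_n<W$ with sum $W$. The function $\epsilon$ is superadditive. By the induction hypothesis such a product therefore has at most
\[
\sum_{i=1}^n\left(W_i-1+\epsilon(W_i)\right)\leq W-2+\epsilon(W)
\]
edges. Hence
\begin{equation}\label{equ:discbound}
H_e(\gr^W\fG^{\geq2})=0\qquad\text{for }e>W-2+\epsilon(W).
\end{equation}
Now consider the exact sequence
\[
H_e(\gr^W\fG^{\geq2})\to H_e(\gr^W\fG)\to H_e(\gr^W\G)\to H_{e-1}(\gr^W\fG^{\geq2}).
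\]
By \eqref{equ:fGbound} and \eqref{equ:discbound} we get $H_e(\gr^W\G)=0$ for $e>W-1+\epsilon(W)$, which completes the induction. If $W<3g$, then $\epsilon(W)<1$, and concentration follows from Theorem \ref{thm:lower}.

For part (ii), write $W=g+2n\geq3g$. The class of $\zeta_{0,n}$ has $e=3n=W-1+\epsilon(W)$ edges. By \eqref{equ:discbound} and the exact sequence, its image in $H_e(\gr^W\G)$ is nonzero. Its graphs have $3g$ decorations, all of even degree. So its imbalance is $(-1)^m3g$. \qed

\begin{rem}
The hypothesis $g\geq2$ is needed. For $g=1$ the cycle $\zeta_{1,1}$ is a multiple of the connected graph $y_{12}^2\xi_{11}\xi_{21}$, which has $W=e=2$. It is not a boundary in $\G$, for the reason given in the proof of Lemma \ref{lem:cycles}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:Koszul}}
Let $\fh\subset H(\GC_{(g),1})$ be the Lie subalgebra of classes of critical degree. The canonical truncation of $\GC_{(g),1}$ at the critical degrees is a dg Lie subalgebra, and it maps onto $\fh$. By Theorem \ref{thm:GC}, both the inclusion and this projection are quasi-isomorphisms in weights $W<3g$.

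Let $H^{[n]}_{CE}(\fh)$ be the cohomology of the cochains with $n$ arguments. A class of weight $W_i$ in $\fh$ has $W_i-1$ edges, so such a cochain of weight $W$ has $W-n$ edges. As all weights are positive, we obtain
\begin{equation}\label{equ:formal}
\gr^WH^{[n]}_{CE}(\fh)\cong H_{W-n}(\gr^W\fG)\qquad\text{for }W<3g.
\end{equation}
For a positively graded Lie algebra, $H^{[1]}_{CE}$ and $H^{[2]}_{CE}$ are dual to the generators and to the relations of a minimal presentation.

Let $n\in\{1,2\}$ and $n<W<3g$. Since $g\geq4$, we have $W-n>W-g+1$. By Theorem \ref{thm:CE}(i), the group \eqref{equ:formal} therefore vanishes unless $W-n\leq\frac32(W-g)$, that is, unless $W\geq3g-2n$. For $W=3g-2n$ it contains the nonzero class of $\zeta_{0,g-n}$. So the first minimal generator of $\fh$ of weight $>1$ has weight $3g-2$, and the first minimal relation of weight $>2$ has weight $3g-4$. This proves (i).

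By Theorems \ref{thm:GC} and \ref{thm:CE}, Proposition \ref{prop:koszul} applies with $W_0=g-1$. It gives the positive statements in (ii) and (iii). The algebra $A_{(g),1}$ is generated in weight $1$, so its image lies in the critical degrees. By Theorem \ref{thm:CE}(ii) it is thus not all of $H_{CE}(\GC_{(g),1})$ in any weight $W\geq g$. This proves (ii).

Finally, $g\leq3g-5$, so $\ft_{(g),1}$ and $\fh$ agree in weights $\leq g$. By \eqref{equ:formal},
\[
\gr^gH^{[g-1]}_{CE}(\ft_{(g),1})\cong H_1(\gr^g\fG),
\]
and the right-hand side contains the nonzero class of $\zeta_{2,1}$. Hence Koszulness fails in weight $g$. \qed

\end{document}
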